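\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}

\title{Ordered and Multi-Path TSP Are Hard to Approximate\\ on Planar Graphs and on Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Ordered Traveling Salesman Problem} (OTSP), a tour has to visit some of the vertices in a prescribed order. In \emph{Multi-Path TSP}, paths between prescribed pairs of endpoints have to cover all vertices. When the number of prescribed vertices is part of the input, the published ratios for these problems and their prize-collecting versions are well above those for TSP. It is natural to ask whether the problems are really harder.

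We prove that they are harder on sparse graphs. TSP and Prize-collecting TSP can be solved exactly on graphs of bounded treewidth and have approximation schemes on planar graphs. We show that, unless $\mathrm{P}=\mathrm{NP}$, OTSP has no polynomial-time approximation scheme even on unweighted series-parallel graphs. For Multi-Path TSP, two vertices joined by disjoint paths of length eight suffice. On weighted graphs of bounded treewidth the loss is substantial: for every $\rho<6/(6-\ln 2)\approx1.1306$, there is a constant $w$ such that no polynomial-time algorithm has ratio $\rho$ on graphs of treewidth at most $w$. Both results extend to the prize-collecting versions.
\end{abstract}

\section{Introduction}

Christofides~\cite{Chr} and Serdyukov~\cite{Ser} gave a $\frac32$-approximation for the metric traveling salesman problem (TSP), and Karlin, Klein and Oveis Gharan~\cite{KKO} improved it slightly. Several generalizations have since been brought to the same level. Traub, Vygen and Zenklusen~\cite{TVZ} reduced the path version to TSP with an arbitrarily small loss. For the Prize-collecting TSP (PCTSP), Blauth, Klein and N\"agele~\cite{BKN} obtained the ratio $1.599$, and Alimi~\cite{Ali} recently went below $\frac32$.

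The Ordered TSP (OTSP) and Multi-Path TSP have not followed. For OTSP, Armbruster, Mnich and N\"agele~\cite{AMN} and B\"ohm, Friggstad, M\"omke and Spoerhase~\cite{BFMS} obtained $\frac32+\frac1e$. The latter also obtained $2.2131$ for Multi-Path TSP. Alimi and Ruderer~\cite{AR} improved these ratios to $1.7910$ and $1.8833$; see~\cite{ADMPV,DLPV} for graph metrics. Alimi, M\"omke and Ruderer~\cite{AMR} studied the two prize-collecting versions and gave the ratios $2.097$ and $2.41$. If the number of terminals is fixed, the gap to TSP disappears: a reduction of Li~\cite{Li} to PCTSP gives ratios below $\frac32$ for all of these problems~\cite[Corollary~C.2]{Ali}. This raises the question whether an unbounded number of terminals makes them harder than TSP.

The inapproximability inherited from TSP~\cite{KLS} cannot answer this question. Sparse graphs are a natural place to look for an answer, because there the approximability of TSP is settled. On graphs of bounded treewidth, TSP and PCTSP are solved exactly by dynamic programming. On planar graphs, both have a polynomial-time approximation scheme (PTAS)~\cite{AGKKW,Kle,BCEHKM}. For TSP, this extends to all proper minor-closed classes~\cite{BLW}.

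\subsection{Our Contribution and Overview of Techniques}

We state the problems for a connected graph $G$ with edge lengths $c$. By shortcutting, they are equivalent to the usual versions in the shortest-path metric of $G$.

\begin{definition}
In \emph{Multi-Path TSP}, we are given pairs of vertices $(s_1,t_1),\dots,(s_k,t_k)$, which may share endpoints. The task is to find $s_i$-$t_i$ walks $Q_i$, called \emph{legs}, that together visit every vertex and have minimum total length.
\end{definition}

\begin{definition}
\emph{OTSP} is the special case with the pairs $(o_1,o_2),\dots,(o_{k-1},o_k),(o_k,o_1)$ for distinct \emph{terminals} $o_1,\dots,o_k$. The legs then form a closed walk, called a \emph{tour}.
\end{definition}

In the prize-collecting versions, other vertices may be left out at a penalty. We write $\Delta$ for the sum of the distances between $s_i$ and $t_i$, which is a lower bound on the optimum $\opt$. Series-parallel graphs are the graphs of treewidth at most two; they are planar.

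\begin{theorem}\label{thm:sp}
There is a constant $\eps_1>0$ such that the following problems are NP-hard to approximate within $1+\eps_1$:
\begin{enumerate}
\item[(i)] OTSP on unweighted series-parallel graphs;
\item[(ii)] Multi-Path TSP on unweighted graphs that consist of two vertices joined by internally disjoint paths of length eight.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:tw}
For every $\rho<6/(6-\ln2)$ there is a constant $w$ with the following property. Unless $\mathrm P=\mathrm{NP}$, OTSP has no polynomial-time $\rho$-approximation on weighted graphs in which the deletion of at most $w/2$ vertices leaves components with at most $w/2$ vertices each. Such graphs have treewidth and treedepth at most $w$.
\end{theorem}

Sufficiently large penalties force every approximate solution to visit all vertices. Thus both theorems hold for OTSP, Multi-Path TSP and their prize-collecting versions. We obtain the following separation.

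\begin{corollary}
Unless $\mathrm P=\mathrm{NP}$, none of these four problems has a PTAS on planar graphs, or on any class that contains the series-parallel graphs. In particular, on every proper minor-closed class that contains the series-parallel graphs, they are strictly harder to approximate than TSP.
\end{corollary}

Treewidth two is best possible. On a tree, each leg of a tour contains the unique path between its ends, and the union $S$ of these paths is a subtree. Any edge outside $S$ that the tour uses is used at least twice. So it remains to choose which branches to attach to $S$, and a bottom-up computation does this optimally, with or without penalties.

Both proofs use the same effect. Many legs cross a small separator, and each of them has to choose a separator vertex. This choice determines what the leg can cover near its first endpoint, and also what it can cover near its second endpoint. A leg therefore carries information between two parts of the graph that are otherwise unrelated. In TSP this does not happen, since it is irrelevant how the pieces of a tour are paired at the separator.

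For Theorem~\ref{thm:sp}, the separator has two vertices, so a leg carries one bit. Three legs that start at different heights on one path suffice to copy a bit, which gives a reduction from 3SAT.

For Theorem~\ref{thm:tw}, a leg carries a label of a Label Cover instance. Each vertex of that instance becomes a random layered gadget of constant size. Legs with a common label cover a gadget exactly once, whereas legs with scattered labels collide as if they were independent. The gadgets have few short cycles, so a leg can change its label only by visiting the separator a second time. We choose the price of this visit so that it cancels the possible gain.

Related effects are known for other problems with terminal pairs. Edge-disjoint paths is NP-complete on series-parallel graphs~\cite{NVZ}, and Prize-collecting Steiner Forest is APX-hard on them~\cite{BHM}. Our gadgets adapt the partition systems of Feige~\cite{Fei}. The use of random constructions with few short cycles to force canonical paths comes from hardness proofs for undirected routing~\cite{ACGKTZ}.

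\section{Series-Parallel Graphs}

In this section we prove Theorem~\ref{thm:sp}.

\subsection{Preliminaries and Definitions}

We use the following form of the PCP theorem~\cite{Fei}. Consider 3CNF formulas in which every clause has three distinct variables and every variable occurs in five clauses. There is an $\eps_0>0$ such that it is NP-hard to distinguish satisfiable formulas from those in which every assignment falsifies at least an $\eps_0$ fraction of the clauses.

Let such a formula have $m_0$ clauses. Replace the five occurrences of each variable $x$ by new variables $x_1,\dots,x_5$, and add the clauses $\neg x_i\vee x_{i+1}$, with indices modulo five. The new formula $\Phi$ has $n=3m_0$ variables and $4n/3$ clauses, and it is satisfiable if the original formula is. If an assignment falsifies $f$ clauses of $\Phi$, then setting $x:=x_1$ falsifies at most $5f$ original clauses. After negating some variables, each variable of $\Phi$ occurs twice positively and once negatively. With $\eta=\eps_0/15$, it is therefore NP-hard to distinguish whether $\Phi$ is satisfiable or every assignment falsifies at least $\eta n$ clauses.

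\subsection{The construction}

\paragraph{Chains.}
The graph has two \emph{poles} $W$ and $U$, and one \emph{chain} for each variable and each clause of $\Phi$. A chain has five \emph{junctions} $z_0=W$, $z_1$, $z_2$, $z_3$, $z_4=U$. For $i=1,\dots,4$, its \emph{gap} $i$ consists of one or more vertices, called \emph{beads}, each adjacent exactly to $z_{i-1}$ and $z_i$. Different chains share only the poles, and all edges have length one. The graph is series-parallel and bipartite. The \emph{critical} gaps are gaps $1,2,3$ of each variable chain and gap $3$ of each clause chain.

\paragraph{Wires.}
Each variable $x$ gives three pairs $a_x,b_x,c_x$, called \emph{wires}. The wires $a_x$ and $b_x$ belong to the two positive occurrences of $x$, and $c_x$ belongs to the negative one. A wire joins the chain of $x$ to the chain of the clause that contains the occurrence:
\begin{center}
\begin{tabular}{c|c|c}
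wire & end in the variable chain & end in the clause chain\\\hline
$a_x$ & $z_1$ & $z_3$\\
$b_x$ & $z_2$ & $z_2$\\
$c_x$ & $z_3$ & $z_1$
\end{tabular}
\end{center}
The two indices add up to four. Hence the ends of a wire have distance eight, and every shortest path between them stays in their two chains and passes through exactly one pole. We say that the wire goes \emph{up} if the pole is $U$, and \emph{down} otherwise. From an end at $z_j$, it crosses gaps $j+1,\dots,4$ if it goes up, and gaps $1,\dots,j$ if it goes down.

\paragraph{Service pairs.}
We also add \emph{service pairs}. Each consists of two junctions of one chain, chosen so that every shortest path between them stays in that chain. Let $\sigma(g)$ be the number of service pairs whose shortest paths cross the gap $g$. We will ensure that $\sigma(g)\ge1$ for every gap that is not critical. We then give
\[
\sigma(g)+1\text{ beads to a critical gap }g,\qquad \sigma(g)\text{ beads to any other gap }g .
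\]
Thus the service pairs can cover everything except one bead in each critical gap.

\subsection{Analysis}

We first consider the Multi-Path TSP instance whose pairs are the wires and the service pairs.

\begin{lemma}\label{lem:sp-yes}
If $\Phi$ is satisfiable, then $\opt=\Delta$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. If $x$ is true, route $(a_x,b_x,c_x)$ as (down, up, down). If $x$ is false, route them as (up, down, up). In the first case, $c_x$ crosses gaps $1,2,3$ of the chain of $x$. In the second case, $b_x$ crosses gap $1$ and $a_x$ crosses gaps $2$ and $3$.

In a clause chain, gap $3$ is crossed by a wire $a_x$ that goes down, by a wire $b_x$ that goes up, and by a wire $c_x$ that goes up. So it is crossed by the wire of any true literal.

Route all service pairs on shortest paths. Every gap is now crossed at least as often as it has beads. We distribute the crossings so that every bead is visited. Then all junctions are visited as well.
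\end{proof}

\begin{lemma}\label{lem:sp-no}
If there is a solution of length $\Delta+2X$, then some assignment falsifies at most $15X$ clauses of $\Phi$.
\end{lemma}

\begin{proof}
Call a leg \emph{tight} if it is a shortest path. Since the graph is bipartite, any other leg exceeds the distance of its ends by $2r$ for an integer $r\ge1$. That distance is at most eight, so the leg visits at most $4+r\le5r$ beads. Call a chain \emph{clean} if all legs that visit its beads are tight. At most $5X$ chains are not clean.

A tight service leg visits one bead in each gap it crosses. A critical gap $g$ has $\sigma(g)+1$ beads. Hence, in a clean chain, every critical gap is crossed by a tight wire with an end in that chain.

Set $x$ to false if $c_x$ is tight and goes up, and to true otherwise. Suppose that $x$ is false and its chain is clean. Then $c_x$ crosses none of the gaps $1,2,3$ of this chain. Gap $3$ shows that $a_x$ or $b_x$ is tight and goes up. Gap $2$ shows that $a_x$ is tight and goes up, or $b_x$ is tight and goes down. Together, they show that $a_x$ is tight and goes up. Gap $1$ now shows that $b_x$ is tight and goes down.

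Consider a clause whose chain is clean and whose variables have clean chains. Some tight wire crosses its gap $3$. If this wire is $c_x$, then it goes up, so $x$ is false, and the clause contains $\neg x$. Otherwise it is a wire $a_x$ going down or a wire $b_x$ going up. By the previous paragraph $x$ is then true, and the clause contains $x$. In both cases the clause is satisfied. Each chain that is not clean affects at most three clauses, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
For (ii), use the service pair $(z_{i-1},z_i)$ for each gap $i$ that is not critical. Every gap then has exactly one bead, so the chains are paths of length eight. There are $8n$ pairs, and $\Delta\le64n$. By Lemmas~\ref{lem:sp-yes} and~\ref{lem:sp-no}, it is NP-hard to distinguish $\opt=\Delta$ from $\opt\ge\Delta+2\eta n/15$.

For (i), form a cyclic sequence of \emph{stops}. It is the concatenation of a block $(U,s,t)$ for every wire $(s,t)$ and a block $(U,z_2,W,z_2)$ for every chain. Two consecutive stops either form a wire, or consist of a pole and an inner junction of some chain. We take the pairs of the second kind as the service pairs. Their shortest paths stay in their chain, because any other route crosses at least five gaps. The block of a chain gives $\sigma(g)\ge2$ for each of its gaps.

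There are $k=9n+28n/3\le20n$ stops. For each stop, attach a new leaf to its junction by an edge of length one. Take these leaves, in the order of the stops, as the terminals of an OTSP instance. The graph remains series-parallel. Its optimum exceeds that of the Multi-Path TSP instance by exactly $2k$, since each leaf has to be entered and left. Let $\Delta$ refer to the Multi-Path TSP instance. Then $\Delta+2k\le10k\le200n$, and it is NP-hard to distinguish an optimum of $\Delta+2k$ from one of at least $\Delta+2k+2\eta n/15$. Any $\eps_1<\eta/1500$ therefore works for both parts.
\end{proof}

\section{Graphs of Bounded Treewidth}\label{sec:tw}

In this section we describe the reduction for Theorem~\ref{thm:tw}. We analyze it in Section~\ref{sec:analysis}. Fix a small rational $\eps\in(0,\frac12)$, and put
\[
\theta=\frac{\ln2}{4},\qquad \mu=\frac12-\theta,\qquad \kappa=\mu-\theta=\frac{1-\ln2}{2}.
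\]

\subsection{Label Cover}

A Label Cover instance consists of a simple bipartite graph $(A\cup B,E)$, label sets $\Sigma_A$ and $\Sigma_B$, and a map $\pi_e\colon\Sigma_A\to\Sigma_B$ for each edge $e$. A labeling $\ell$ \emph{satisfies} the edge $e=uv$, where $u\in A$ and $v\in B$, if $\pi_e(\ell(u))=\ell(v)$. The \emph{value} of the instance is the largest fraction of edges satisfied by one labeling. The PCP theorem and parallel repetition give the following.

\begin{theorem}[\cite{Raz,Fei}]\label{thm:lc}
For every $\delta>0$ there are constants $R,d_A,d_B$ such that it is NP-hard to distinguish value $1$ from value at most $\delta$, on instances with $|\Sigma_A|,|\Sigma_B|\le R$ in which all vertices of $A$ have degree $d_A$ and all vertices of $B$ have degree $d_B$.
\end{theorem}

We apply it with $\delta=\eps^3$ and make two adjustments. First, we may assume that the graph is connected. Indeed, an algorithm for connected instances can be run on each component, and an instance of value at most $\delta$ has a component of value at most $\delta$.

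Second, we may multiply both degrees by any even constant $N$. To do so, replace each vertex by $N$ copies, and each edge by the $N^2$ edges between the copies of its ends, all with the same map. The graph remains simple and connected, and the label sets are unchanged. The value is also unchanged: given a labeling of the copies, giving each original vertex the label of a random copy satisfies the same fraction of edges in expectation.

\subsection{The gadget}

Let $\Sigma$ be a label set with $|\Sigma|\le R$, let $d$ be even, and let $L$ be a positive integer. A \emph{gadget} has the vertices $(l,i)$ for $0\le l\le L$ and $i\in[d]$, where $l$ is the \emph{layer}. The vertices of layer $0$ are its terminals. The gadget is determined by permutations $\sigma_{a,l}$ of $[d]$, for $a\in\Sigma$ and $1\le l\le L$. For $i\in[d]$ and $a\in\Sigma$, the \emph{track} $P_{i,a}$ is the path
\[
(0,i),\ (1,\sigma_{a,1}(i)),\ \dots,\ (L,\sigma_{a,L}(i)).
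\]
The edges of the gadget are the edges of all tracks, together with the \emph{links} $\{(0,2j-1),(0,2j)\}$ for $j\in[d/2]$. They all have length one, and parallel edges are merged. For each fixed label $a$, the $d$ tracks with this label partition the vertices of the gadget.

Fix
\[
L=\Bigl\lceil\max\Bigl\{\frac{4\ln(R+1)}{\eps^2},\frac3\eps\Bigr\}\Bigr\rceil,\qquad g=\Bigl\lceil\frac{3L}{\eps}\Bigr\rceil+L .
\]
Call the terminal $(0,i)$ \emph{regular} if none of its tracks $P_{i,a}$ meets a cycle of the gadget of length at most $g$.

\begin{lemma}\label{lem:gadget}
For every sufficiently large even $d$, there is a gadget with the following properties.
\begin{enumerate}
\item[(a)] Let $(I_a)_{a\in\Sigma}$ be any pairwise disjoint subsets of $[d]$, and let $p_a=|I_a|/d$. Then the tracks $P_{i,a}$ with $i\in I_a$ miss at least $\bigl(\prod_a(1-p_a)-\eps\bigr)dL$ vertices of the layers $1,\dots,L$.
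\item[(b)] All but at most $\eps d$ terminals are regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all permutations independently and uniformly at random.

For (a), fix the sets $I_a$. Each vertex of the layers $1,\dots,L$ is missed with probability $\prod_a(1-p_a)$. Expose the at most $dL$ values $\sigma_{a,l}(i)$ with $i\in I_a$ one at a time. Two possible outcomes of a step can be coupled by exchanging these two values in the permutation. This replaces at most one element of $\sigma_{a,l}(I_a)$ by another, so it changes the number of missed vertices by at most one. By Azuma's inequality, the bound in (a) fails for these sets with probability at most
\[
\exp(-\eps^2dL/2)\le(R+1)^{-2d}.
\]
There are at most $(R+1)^d$ choices of the sets. Hence (a) fails with probability less than $\frac12$.

For (b), observe that the track edges with label $a$ between the layers $l-1$ and $l$ form a uniformly random perfect matching, and that these matchings are independent. We count cycles of length $r\le g$. There are at most $((L+1)(R+1))^r$ ways to specify the layer of each vertex and, for each edge, either a label or that it is a link. Suppose that $f$ edges are links. The links are disjoint and one end of a link determines the other, so there are at most $d^{r-f}$ choices for the vertices. The other $r-f$ edges lie in the specified matchings with probability at most $(d-g)^{-(r-f)}$.

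For $d\ge2g$, the expected number of cycles of length at most $g$ is therefore bounded by a constant $C$ that does not depend on $d$. With probability at least $\frac12$, there are at most $2C$ such cycles. Each vertex lies on at most $R$ tracks, so in this case at most $2CgR$ terminals are not regular. For large $d$, both properties thus hold simultaneously with positive probability.
\end{proof}

Short walks from a regular terminal have to follow the tracks.

\begin{lemma}\label{lem:follow}
Let $(0,i)$ be regular. Every walk in the gadget of length at most $3L/\eps$ from $(0,i)$ to the last vertex of $P_{i,a}$ contains all edges of $P_{i,a}$.
\end{lemma}

\begin{proof}
Suppose that the walk misses an edge of the track. Together with the track, it forms a closed walk of length at most $g$ that uses this edge exactly once. This closed walk contains a cycle through the edge, contradicting regularity.
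\end{proof}

\subsection{The OTSP instance}

Choose the even constant $N$ so large that Lemma~\ref{lem:gadget} applies to both degrees. The two gadgets, one for $A$ and one for $B$, have constant size and can be found by exhaustive search. Let $m=|E|$.

\paragraph{Gadgets and terminal order.}
Each vertex $v\in A\cup B$ receives its own copy $\Gamma_v$ of the gadget for its side. The number of terminals of $\Gamma_v$ is the degree $d_v$ of $v$. The Label Cover graph is connected and has even degrees, so it has an Euler tour. At each vertex $v$, the Euler tour groups the incident edges into consecutive pairs. Assign the edges at $v$ bijectively to the terminals of $\Gamma_v$, so that the two edges of each pair get the two ends of a link. We write $P^v_{e,a}$ for the track of $\Gamma_v$ with label $a$ that starts at the terminal of $e$.

Now follow the Euler tour. Whenever it traverses an edge $e$ from $v$ to $v'$, list the terminal of $e$ in $\Gamma_v$ and then the terminal of $e$ in $\Gamma_{v'}$. This gives the cyclic order of all $2m$ terminals. Every second leg of a tour connects the ends of a link. The remaining $m$ legs are the \emph{main legs}, one for each $e\in E$.

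\paragraph{Hubs.}
Color $E$ greedily so that two distinct edges get different colors whenever they share an endpoint or are joined by an edge. The degrees are constant, so a constant number of colors suffices. Let $\chi(e)$ be the color of $e$. Since the graph is simple,
\begin{equation}\label{eq:color}
\text{for }e=uv,\text{ the only color that occurs both at $u$ and at $v$ is }\chi(e).
\end{equation}

Add a vertex $(\gamma,b)$, called a \emph{hub}, for every color $\gamma$ in use and every $b\in\Sigma_B$. Let $h$ be the number of hubs. For each edge $e=uv$ with $u\in A$ and $v\in B$, join
\begin{itemize}
\item the last vertex of $P^u_{e,a}$ to the hub $(\chi(e),\pi_e(a))$, for every $a\in\Sigma_A$, and
\item the last vertex of $P^v_{e,b}$ to the hub $(\chi(e),b)$, for every $b\in\Sigma_B$.
\end{itemize}
All these edges have length $H=\lceil\mu L\rceil+1$. Note that $H\le L$ and $2H-1\ge2\mu L$.

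This completes the construction. Deleting the $h$ hubs leaves the gadgets, and both $h$ and the size of the gadgets depend only on $\eps$. We assume $m\ge h/\eps$, as smaller instances can be solved by exhaustive search.

\section{Analysis of the Reduction}\label{sec:analysis}

In this section we prove Theorem~\ref{thm:tw}. We begin with satisfiable instances.

\begin{lemma}\label{lem:yes}
If the Label Cover instance has value $1$, then $\opt\le2mL(1+\mu+2\eps)$.
\end{lemma}

\begin{proof}
Let $\ell$ satisfy all edges. For $e=uv$, form the main leg from the track $P^u_{e,\ell(u)}$, the hub $(\chi(e),\ell(v))$ and the track $P^v_{e,\ell(v)}$. Use the links for the other legs. The tracks used in a gadget all have the same label, so they visit all of its vertices. Visit each remaining hub by a detour of length $2H$. The tour has length at most $m(2L+2H+1)+2Hh$. The claim follows from $H\le\mu L+2$, $L\ge3/\eps$ and $Hh\le\eps mL$.
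\end{proof}

For the rest of the analysis, assume that the value is at most $\eps^3$. We prove the following bound.

\begin{lemma}\label{lem:no}
Every tour has length at least $2mL\bigl(\frac32-4\eps\bigr)$.
\end{lemma}

Fix a tour $Q$. We may assume that its length is at most $3mL$.

\subsection{Decoding the Main Legs}

Each main leg connects two different gadgets, so it visits a hub. Let $\varphi m$ be the number of main legs with at least two hub visits. Call a main leg \emph{good} if it has exactly one hub visit, has length at most $3L/\eps$, and both of its terminals are regular. At most $\eps m$ legs are longer than $3L/\eps$. By Lemma~\ref{lem:gadget}(b), at most $2\eps m$ terminals are not regular. Hence at least $(1-\varphi-3\eps)m$ main legs are good.

\begin{lemma}\label{lem:decode}
If the main leg of $e=uv$ is good, where $u\in A$, then there are labels $a$ and $b=\pi_e(a)$ such that the leg contains the tracks $P^u_{e,a}$ and $P^v_{e,b}$.
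\end{lemma}

\begin{proof}
The leg consists of a walk in $\Gamma_u$, a hub, and a walk in $\Gamma_v$. The hub has neighbors in both gadgets. By~\eqref{eq:color}, it equals $(\chi(e),b)$ for some $b$. No other edge at $u$ or $v$ has the color $\chi(e)$. So the neighbor of the hub on the walk in $\Gamma_u$ is the last vertex of a track $P^u_{e,a}$ with $\pi_e(a)=b$. Its neighbor in $\Gamma_v$ is the last vertex of $P^v_{e,b}$. Apply Lemma~\ref{lem:follow} to both walks.
\end{proof}

Fix such labels for every good leg. We say that the leg \emph{uses} $a$ at $u$ and $b$ at $v$. For a vertex $v\in A\cup B$ and a label $a$, let $p_{v,a}d_v$ be the number of good legs that use $a$ at $v$. Call $a$ \emph{popular} at $v$ if $p_{v,a}\ge\eps$. Let $p_v$ be the sum of $p_{v,a}$ over the popular labels, and let $q_v$ be the sum over the other labels. Then $p_v+q_v\le1$. Since $\sum_vd_v=2m$, the quantities
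\[
\bar p=\frac1{2m}\sum_vd_vp_v,\qquad \bar q=\frac1{2m}\sum_vd_vq_v
\]
are weighted averages of $p_v$ and $q_v$.

\begin{lemma}\label{lem:pq}
We have $\bar p+\bar q\ge1-\varphi-3\eps$ and $\bar p-\bar q\le\eps$.
\end{lemma}

\begin{proof}
The sum $\bar p+\bar q$ is the fraction of main legs that are good, which gives the first bound.

For the second bound, let $D$ be the number of good legs that use a popular label at both ends. Each vertex has at most $1/\eps$ popular labels. Give each vertex one of them uniformly and independently at random, or an arbitrary label if it has none. By Lemma~\ref{lem:decode}, this satisfies at least $\eps^2D$ edges in expectation. Hence $\eps^2D\le\eps^3m$, so $D\le\eps m$. Every other good leg has at least as many unpopular ends as popular ones. Thus $2m(\bar p-\bar q)\le2D\le2\eps m$.
\end{proof}

\subsection{Bounding the Number of Repeated Visits}

Let $Y$ be the number of visits of $Q$ to gadget vertices minus the number of gadget vertices. That is, $Y$ counts repeated visits.

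\begin{lemma}\label{lem:repeat}
$Y\ge2mL(\theta-\mu\varphi-4\eps)$.
\end{lemma}

\begin{proof}
Consider one gadget $\Gamma_v$, and write $p=p_v$ and $q=q_v$. The tracks used by good legs account for $(p+q)d_vL$ visits to the layers $1,\dots,L$. Each terminal contributes at most one track, so Lemma~\ref{lem:gadget}(a) bounds the number of distinct vertices among these visits. It follows that $\Gamma_v$ has at least
\[
d_vL\Bigl(p+q-1+\prod_a(1-p_{v,a})-\eps\Bigr)
\]
repeated visits.

The product over the popular labels is at least $1-p$. For the other labels we use $1-t\ge e^{-t-t^2}$, valid for $0\le t\le\frac12$. It shows that their product is at least $e^{-q-\eps q}\ge e^{-q}-\eps$. So the expression in parentheses is at least
\[
q-(1-p)(1-e^{-q})-2\eps .
\]
The tangent to the concave function $1-e^{-q}$ at $q=\ln2$ gives $1-e^{-q}\le q/2+\kappa$. As $0\le1-p\le1$, we obtain
\[
q-(1-p)(1-e^{-q})\ \ge\ \frac q2-\kappa(1-p)\ =\ \mu(p+q)-\theta(p-q)-\kappa .
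\]
Now sum over all gadgets and apply Lemma~\ref{lem:pq}:
\[
\frac{Y}{2mL}\ \ge\ \mu(1-\varphi-3\eps)-\theta\eps-\kappa-2\eps\ \ge\ \theta-\mu\varphi-4\eps .
\]
The last step uses $\mu-\kappa=\theta$ and $3\mu+\theta<2$.
\end{proof}

\subsection{Bounding the Tour Cost}

\begin{proof}[Proof of Lemma~\ref{lem:no}]
Let $Q$ make $N_g$ visits to gadget vertices and $N_h$ visits to hubs. As a closed walk, it traverses $N_g+N_h$ edges. No two hubs are adjacent, so exactly $2N_h$ of these traversals have length $H$, and the others have length one. Therefore
\[
c(Q)=N_g+(2H-1)N_h .
\]
We have $N_g=2m(L+1)+Y$ and $N_h\ge(1+\varphi)m$. With $2H-1\ge2\mu L$ and Lemma~\ref{lem:repeat}, this gives
\[
c(Q)\ \ge\ 2mL\bigl(1+\theta-\mu\varphi-4\eps+\mu(1+\varphi)\bigr)\ =\ 2mL\Bigl(\frac32-4\eps\Bigr).\qedhere
\]
\end{proof}

By Lemmas~\ref{lem:yes} and~\ref{lem:no}, an algorithm with ratio less than
\[
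\frac{3/2-4\eps}{1+\mu+2\eps}
\]
on the constructed graphs distinguishes the two cases of Theorem~\ref{thm:lc}. Since $1+\mu=(6-\ln2)/4$, this quotient tends to $6/(6-\ln2)$ as $\eps\to0$. Given $\rho<6/(6-\ln 2)$, choose $\eps$ so that the quotient exceeds $\rho$. Let $w$ be twice the maximum of the number of hubs and the size of a gadget. This proves Theorem~\ref{thm:tw}.

\section{Discussion}

An unbounded number of ordered terminals makes TSP strictly harder on planar graphs and on graphs of bounded treewidth. In particular, unless $\mathrm P=\mathrm{NP}$, the reductions of~\cite{TVZ,Li} have no counterpart for unbounded $k$ that keeps the treewidth bounded, since the target problems are solvable exactly in that case. In the satisfiable instances of Theorem~\ref{thm:sp}, the optimum equals $\Delta$. So the difficulty is already present when one only has to choose among shortest paths.

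These results do not settle the question for general metrics. The bound of Theorem~\ref{thm:tw} is below $\frac32$, and we do not decide whether OTSP or Multi-Path TSP has a $\frac32$-approximation. We have also not optimized the constants, and the one in Theorem~\ref{thm:sp} is very small. It would be interesting to determine the best ratio on planar graphs and on graphs of bounded treewidth, and to know whether OTSP has a PTAS on outerplanar graphs.

\end{document}
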